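\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\E{\mathscr E}
\def\K{\mathcal K}
\def\epsilon{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Sharp Parametrizations of Solutions]
{Sharp Parametrizations of Solutions\\ to the Liouville Equation in a Punctured Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Hung attached to each harmonic function a solution of the Liouville equation in some small punctured disc, with prescribed asymptotic data. We find the exact disc in which this solution exists and the exact disc in which its expansion converges. For the equation $\Delta v=|x|^{\tau-2}f(x,v)$ in any dimension, we prove that the asymptotic data give a bijection between solutions and harmonic functions if $f$ is analytic, and we show that this can fail if $f$ is smooth. After a triangular change of the data, the bijection holds for every Lipschitz $f$, with no loss of radius.
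\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

This paper is concerned with the Liouville equation
\begin{equation}\label{eq-Liouville}
\Delta u+e^u=0\quad\text{in }B_R\setminus\{0\},
\end{equation}
where $B_R\subset\R^2=\C$ is the disc of radius $R$ centered at the origin. Chou and Wan \cite{CW} showed that $e^u$ is integrable near $0$ exactly when $u-\nu_0\ln|x|$ is bounded near $0$ for some $\nu_0>-2$. Guo, Wan, and Yang \cite{GWY} continued the expansion to all orders. We quote their result in the form given in \cite{HH}, with $\theta=x/|x|$.

\smallskip
\noindent
{\bf Theorem A.}
{\it Let $u$ solve \eqref{eq-Liouville}, with $e^u$ integrable near $0$. Then there are constants $\nu_0>-2$ and $a$ such that $v=u-\nu_0\ln|x|-a$ has an asymptotic expansion
\begin{equation}\label{eq-series}
\sum_{\ell=1}^\infty P_\ell(\theta)|x|^{\mu_\ell}
\end{equation}
as $x\to0$. Here the $P_\ell$ are smooth, and $\mu_1<\mu_2<\cdots$ are the positive numbers of the form $k(\nu_0+2)+d$ with integers $k,d\ge0$.}
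\smallskip

Let $\E_m$ be the space of spherical harmonics of degree $m$, let $\Pi_m$ be the orthogonal projection onto $\E_m$, and let $\|\cdot\|$ be the $L^2$-norm for the normalized measure on the sphere. Han and Hung \cite[Proposition 3.3 and Theorem 4.1]{HH} proved that $P_\ell$ has degree at most $\mu_\ell$, and that the whole expansion is determined by $\nu_0$, $a$, and the components $X_m=\Pi_mP_\ell$ with $\mu_\ell=m$. By the bound on the degrees, these components are the limits
\begin{equation}\label{eq-data}
X_m=\lim_{r\to0}r^{-m}\,\Pi_m\big(v(r\,\cdot)\big),\qquad m\ge1.
\end{equation}
We call $\{X_m\}$ the {\it data} of $v$. If $H=\sum_{m\ge1}|x|^mX_m(\theta)$ converges near $0$, we also say that $v$ has data $H$. The main theorem of \cite{HH} is the following.

\smallskip
\noindent
{\bf Theorem B.}
{\it Let $\nu_0>-2$ and $a\in\R$, and let $H$ be harmonic near $0$ with $H(0)=0$. In some punctured disc, the Liouville equation has a unique solution $u$ such that $v=u-\nu_0\ln|x|-a$ tends to $0$ and has data $H$. The series \eqref{eq-series} converges to $v$ near $0$.}
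\smallskip

This leaves three questions. It is not shown in \cite{HH} that the data of a given solution converge, which is needed if Theorem B is to produce every solution. The radius of the disc comes from a majorant series and is not explicit. Finally, the expansions in \cite{HH} are valid for any smooth nonlinearity, while the construction of solutions requires an analytic one. We answer all three questions.

Set $\beta=1+\nu_0/2$. Write $H=\Re h$ with $h(z)=\sum_{m\ge1}h_mz^m$, and define the multivalued function
\[
G(z)=\sqrt{e^a/8}\int_0^z\xi^{\beta-1}e^{h(\xi)/2}\,d\xi .
\]
Define also $\hat h(z)=\sum_{m\ge1}\hat h_mz^m$ by
\begin{equation}\label{eq-hat}
\hat h_m=h_m-\frac1{4m(m-\beta)}\sum_{j+k=m}jk\,h_jh_k\quad\text{for }m\ne\beta,
\end{equation}
and by $\hat h_\beta=h_\beta$ if $\beta$ is an integer. Two complex numbers $p_1$ and $p_2$ are {\it antipodal} if $p_1\overline{p_2}=-1$. Our first result is the sharp form of Theorem B.

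\begin{theorem}\label{thm-Liouville}
Let $\nu_0>-2$, $a\in\R$, and $0<R\le\infty$.
\begin{itemize}
\item[(1)] The solution in Theorem B is
\begin{equation}\label{eq-formula}
u=\nu_0\ln|z|+a+H-2\ln\big(1+|G|^2\big).
\end{equation}
Every solution with $u-\nu_0\ln|z|\to a$ has this form near $0$, for exactly one $H$.
\item[(2)] This solution extends to $B_R\setminus\{0\}$ if and only if $\hat h$ converges in $B_R$. The map $u\mapsto\Re\hat h$ is a bijection from the solutions in $B_R\setminus\{0\}$ with $u-\nu_0\ln|z|\to a$ onto the harmonic functions in $B_R$ that vanish at $0$.
\item[(3)] The series \eqref{eq-series} converges locally uniformly in $B_R\setminus\{0\}$ if and only if $h$ converges in $B_R$ and no two values of $G$ on $B_R\setminus\{0\}$, over all branches, are antipodal. It then converges absolutely to $u-\nu_0\ln|z|-a$. Unless $\beta$ is a rational number with odd denominator, the condition on $G$ is equivalent to $|G|<1$ in $B_R\setminus\{0\}$.
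\end{itemize}
\end{theorem}

The function $G$ is a developing map in the sense of Liouville \cite{Liouville}. Its form at a conical point is classical \cite{Bryant,CW}, and $\hat h$ is a normalization of its Schwarzian derivative. So (1) and (2) rest on classical tools, and their point is to identify the data of \cite{HH} in these terms. The three radii in the theorem can all differ. If $\nu_0=0$, $e^a=8$, and $h=-4\ln(1-z)$, then $u=\ln8-2\ln(|z|^2+|1-z|^2)$ is entire, $h$ has radius of convergence $1$, and \eqref{eq-series} has radius of convergence $1/\sqrt2$.

We turn to equations for which there is no explicit formula. For $n\ge2$ and $\tau>0$, consider
\begin{equation}\label{eq-general}
\Delta v=|x|^{\tau-2}f(x,v)
\end{equation}
in a punctured ball of $\R^n$. The Liouville equation corresponds to $n=2$, $\tau=\nu_0+2$, and $f(x,s)=-e^{a+s}$. The existence part of the next result, for $n=2$ and $f=f(s)$, is \cite[Theorem 6.2]{HH}.

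\begin{theorem}\label{thm-analytic}
Let $f$ be real analytic near $(0,0)$. Every solution $v$ of \eqref{eq-general} that tends to $0$ at the origin has the form
\[
v(x)=V(x,|x|^\tau)\quad\text{near }0,
\]
where $V$ is real analytic near $0\in\R^{n+1}$, $H=V(\cdot,0)$ is harmonic, and $v$ has data $H$. The map $v\mapsto H$ is a bijection from the germs of such solutions onto the germs of harmonic functions that vanish at $0$.
\end{theorem}

Both directions of this correspondence can fail for smooth $f$.

\begin{theorem}\label{thm-smooth}
Let $n=2$. Let $f=f(s)\ge0$ be smooth, bounded, and Lipschitz, with $f(s)=0$ for $s\le0$ and $f(s)=\exp(-|\ln s|^{3/2})$ for $0<s\le1/2$. Let $v$ be a nonzero germ of a solution of \eqref{eq-general} that tends to $0$ at the origin. Then its data exist and have a first nonzero term $X_N$. If $\tau/(2N)$ is not an integer, then
\[
\limsup_{m\to\infty}\|X_m\|^{1/m}=\infty.
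\]
Every $N\ge1$ occurs.
\end{theorem}

Thus, if $\tau$ is not an even integer, the data of every nonzero solution diverge, and no nonzero harmonic function is the data of a solution.

Nevertheless, the solutions can always be parametrized by harmonic functions through their asymptotic behavior. One has to measure the $m$-th datum against a suitable solution built from the earlier data, as \eqref{eq-hat} does for the Liouville equation. This requires no smoothness, and it allows a critical term. Let $c\in\R$ and consider
\begin{equation}\label{eq-Hardy}
\Delta v-c|x|^{-2}v=|x|^{\tau-2}f(x,v),
\end{equation}
where $f\colon B_1\times\R\to\R$ is measurable and, for some $M>0$,
\begin{equation}\label{eq-Lipschitz}
|f(x,0)|\le M,\qquad|f(x,s)-f(x,s')|\le M|s-s'|.
\end{equation}
Solutions are continuous functions that satisfy the equation in the sense of distributions. Set $\lambda_m=m(m+n-2)$, and let $m_0\ge0$ be the least integer with $\lambda_{m_0}+c>0$. For $m\ge m_0$, let $\rho_m$ be the positive root of $\rho(\rho+n-2)=\lambda_m+c$. Denote by $\mathscr H_R$ the space of harmonic functions in $B_R$ that vanish to order at least $m_0$ at $0$. Denote by $\mathscr S_R$ the set of solutions of \eqref{eq-Hardy} in $B_R\setminus\{0\}$ that are $O(|x|^\gamma)$ at $0$ for some $\gamma>0$.

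If $c=0$, then $m_0=1$, $\rho_m=m$, and $\mathscr S_R$ consists of all solutions that tend to $0$. Indeed, such a solution has a removable singularity and $\Delta v\in L^p$ near $0$ for some $p>n/2$, so it is H\"older continuous.

\begin{theorem}\label{thm-Lipschitz}
Assume \eqref{eq-Lipschitz}. There are a constant $\delta>0$ and bijections
\[
\mathscr H_R\ni H\longmapsto v_H\in\mathscr S_R,\qquad0<R\le1,
\]
which commute with restriction to smaller balls and have the following properties.
\begin{itemize}
\item[(1)] If the first nonzero Taylor term of $H-\widetilde H$ is $|x|^mY(\theta)$, then
\[
v_H-v_{\widetilde H}=|x|^{\rho_m}Y(\theta)+O(|x|^{\rho_m+\delta}).
\]
\item[(2)] If $H_m$ is the Taylor polynomial of degree $m$ of $H\in\mathscr H_R$, then $v_{H_m}\to v_H$ locally uniformly in $B_R\setminus\{0\}$.
\end{itemize}
\end{theorem}

In particular, within $B_1$, the solution $v_H$ exists in exactly the same balls as $H$. There is no smallness condition on $M$. The bijection is not canonical, since it depends on choices made in the proof. For locally Lipschitz $f$ the theorem remains true for germs, by Corollary \ref{cor-germs}, but it can fail in a fixed ball. For instance, if $\Delta v=e^v$ in $B_1$ and $v(0)=0$, the Keller--Osserman estimate and the Harnack inequality bound $|\nabla v(0)|$, whereas (1) would make it arbitrary.

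Our proofs do not use the recursive equations of \cite{HH}. For Theorem \ref{thm-analytic}, we work in a Banach algebra of power series in $x$ and $|x|^\tau$. There, both the problem with prescribed data and the Dirichlet problem are solved by contraction, and the maximum principle places every solution in the algebra. For Theorem \ref{thm-Lipschitz}, we add one spherical harmonic at a time, using Green operators of the kind used by Caffarelli, Hardt, and Simon \cite{CHS}. The $m$-th step differs from the linear one by $O(1/m)$, and this gain preserves the radius. The harmonic leading term of a difference of solutions goes back to Hartman and Wintner \cite{HW} and to Bers \cite{Bers}. For the Yamabe equation, solutions with expansions prescribed to a finite order were constructed by Han and Li \cite{HL}.

The closest later work is that of Han, Hung, and Wu \cite{HHW}, who obtained a bijection between germs of singular solutions of the Yamabe equation and germs of harmonic functions. They use the analyticity of the equation, its conformal invariance, and a strict subadditivity of the decay orders that excludes small divisors. Theorem \ref{thm-Lipschitz} needs no such relation among the $\rho_m$. It yields the endpoint $\tau=0$ of \eqref{eq-general}, and with it the Liouville equation in dimensions $n\ge3$, where subadditivity fails.

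Section \ref{sec-Linear} contains the linear estimates. They are used in Section \ref{sec-Repar} to prove Theorem \ref{thm-Lipschitz}, and in Section \ref{sec-Divergence} to prove Theorem \ref{thm-smooth}. Section \ref{sec-Convergence} treats analytic nonlinearities, and Section \ref{sec-Discs} returns to the Liouville equation.

\section{Linear Equations}\label{sec-Linear}

This section passes to cylindrical coordinates and estimates differences of solutions. With $t=-\ln|x|$ and $b=(n-2)/2$, equation \eqref{eq-Hardy} becomes $Lv=F(v)$, where
\[
L=\partial_{tt}-2b\,\partial_t+\Delta_\theta-c,\qquad F(v)=e^{-\tau t}f(e^{-t}\theta,v).
\]
On $\E_k$-valued functions, $L$ is an ordinary differential operator with characteristic roots $b\pm\kappa_k$, where $\kappa_k^2=b^2+\lambda_k+c$. We have $\kappa_k^2\le b^2$ for $k<m_0$, and we take $\kappa_k=b+\rho_k$ for $k\ge m_0$. Set $\rho_{m_0-1}=0$. Since $\rho_k$ is strictly increasing and $\rho_k-k\to0$, the constant
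\[
\delta=\min\Big\{\frac\tau2,\ \inf_{k\ge m_0}(\rho_k-\rho_{k-1})\Big\}
\]
is positive.

For $\rho>0$ and $T\ge0$, let $C_{\rho,T}$ be the Banach space of continuous maps $w\colon[T,\infty)\to L^2(\Sph^{n-1})$ with
\[
|w|_{\rho,T}=\sup_{t\ge T}e^{\rho t}\|w(t)\|<\infty .
\]
Suppose that $w\in C_{\rho,T}$ and $|Lw|\le C(|w|+e^{-\rho t})$. By interior $L^p$-estimates, $w$ is $C^1$ for $t>T$ and $w=O(e^{-\rho t})$ pointwise as $t\to\infty$. This applies to the solutions, differences of solutions, and remainders below, so we need not distinguish between pointwise and $L^2$ decay.

For $m\ge m_0$, define a Green operator $\K_m$ on $[T,\infty)$ by
\[
\Pi_k(\K_m\varphi)(t)=\int_T^\infty K_k(t,s)\,\Pi_k\varphi(s)\,ds,
\]
where
\[
K_k(t,s)=e^{b(t-s)}\times
\begin{cases}
\kappa_k^{-1}\sinh\big(\kappa_k(s-t)_+\big)&\text{if }k<m,\\[2pt]
(2\kappa_k)^{-1}\big(e^{-\kappa_k(t+s-2T)}-e^{-\kappa_k|t-s|}\big)&\text{if }k\ge m.
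\end{cases}
\]
If $\kappa_k=0$, the first expression means $(s-t)_+$. Thus the modes below $m$ are integrated from infinity, and the other modes vanish at $t=T$.

\begin{lemma}\label{lem-Green}
Let $m\ge m_0$, $\rho>0$, and $\rho_{m-1}\le\rho\le\rho_m$. Assume that $I=\int_T^\infty e^{\rho s}\|\varphi(s)\|\,ds$ is finite.
\begin{itemize}
\item[(i)] We have $\K_m\varphi\in C_{\rho,T}$, $L\K_m\varphi=\varphi$, and $|\K_m\varphi|_{\rho,T}\le I/(2b+2\rho)$.
\item[(ii)] If $\rho>\rho_{m-1}$, $w\in C_{\rho,T}$, and $Lw=\varphi$, then
\begin{equation}\label{eq-rep}
w=\sum_{k\ge m}e^{-\rho_k(t-T)}\Pi_kw(T)+\K_m\varphi .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Set $\kappa=b+\rho$. For $k<m$ we have $\kappa_k^2\le\kappa^2$, and hence $|\kappa_k^{-1}\sinh(\kappa_k\sigma)|\le\kappa^{-1}\sinh(\kappa\sigma)$ for $\sigma\ge0$. This includes imaginary $\kappa_k$, for which the left side is at most $\sigma$. For $k\ge m$ we have $\kappa_k\ge\kappa$. In both cases,
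\[
|K_k(t,s)|\le(2\kappa)^{-1}e^{\rho(s-t)} .
\]
The estimate in (i) follows from the Parseval identity and the Minkowski inequality. Continuity in $t$ follows by dominated convergence, and the equation is checked in each mode.

In (ii), each mode of $w-\K_m\varphi$ solves the homogeneous equation and is $O(e^{-\rho t})$. For $k<m$, both characteristic roots have real part at least $-\rho_{m-1}>-\rho$, so the mode vanishes. For $k\ge m$, the mode is a multiple of $e^{-\rho_kt}$, and its value at $T$ is $\Pi_kw(T)$.
\end{proof}

By \eqref{eq-Lipschitz}, the difference $w$ of two solutions satisfies
\begin{equation}\label{eq-difference}
|Lw|\le Me^{-\tau t}|w|.
\end{equation}
The relevant small quantity is
\[
\epsilon_m(T)=\frac{Me^{-\tau T}}{2\tau\kappa_m},
\]
which tends to $0$ as either $m$ or $T$ tends to infinity.

\begin{lemma}\label{lem-difference}
Let $w\in C_{\gamma,T}$ satisfy \eqref{eq-difference}, for some $\gamma>0$.
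\begin{itemize}
\item[(i)] We have $w\in C_{\rho_{m_0},T}$.
\item[(ii)] If $w\in C_{\rho_m,T}$, then $w=Ye^{-\rho_mt}+O(e^{-(\rho_m+\delta)t})$ for some $Y\in\E_m$. If $Y=0$, then $w\in C_{\rho_{m+1},T}$.
\item[(iii)] If $w\in C_{\rho_m,T}$ and $\epsilon_m(T)\le1/2$, then
\[
|w|_{\rho_m,T}\le2e^{\rho_mT}\|w(T)\|,\qquad
\|Ye^{-\rho_mT}-\Pi_mw(T)\|\le2\epsilon_m(T)\|w(T)\| .
\]
\item[(iv)] If $w\in C_{\rho_m,T}$ for every $m$, then $w=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\varphi=Lw$. Suppose that $w\in C_{\rho,T}$ with $\rho_{m-1}<\rho\le\rho_m$. Then $\|\varphi(t)\|=O(e^{-(\rho+\tau)t})$. By \eqref{eq-rep} and Lemma \ref{lem-Green}(i), we get $w\in C_{\rho',T}$ with $\rho'=\min\{\rho+\tau/2,\rho_m\}$. After finitely many steps, $w\in C_{\rho_m,T}$. This proves (i), and also the second assertion of (ii) once the first is known.

Now let $w\in C_{\rho_m,T}$. The function $\K_m\varphi-\K_{m+1}\varphi$ takes values in $\E_m$, solves the homogeneous equation, and decays. Hence \eqref{eq-rep} can be written as
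\begin{equation}\label{eq-rep2}
w=Ye^{-\rho_mt}+\sum_{k>m}e^{-\rho_k(t-T)}\Pi_kw(T)+\K_{m+1}\varphi
\end{equation}
with $Y\in\E_m$. Lemma \ref{lem-Green}(i), applied to $\K_{m+1}$ with $\rho=\rho_m+\delta$, gives (ii).

With $\rho=\rho_m$, the same lemma bounds the norms of both $\K_m\varphi$ and $\K_{m+1}\varphi$ by $\epsilon_m(T)|w|_{\rho_m,T}$. So \eqref{eq-rep} gives the first estimate in (iii). The second follows by applying $\Pi_m$ to \eqref{eq-rep2} at $t=T$. In (iv), the first estimate gives $\|w(t)\|\le2e^{-\rho_m(t-T)}\|w(T)\|$ for all large $m$, and we let $m\to\infty$.
\end{proof}

\section{Reparametrizations}\label{sec-Repar}

We now construct the parametrization for Lipschitz nonlinearities. Recall that a series $\sum|x|^mZ_m(\theta)$ with $Z_m\in\E_m$ defines a harmonic function in $B_R$ if and only if $\limsup\|Z_m\|^{1/m}\le1/R$.

\begin{proof}[Proof of Theorem \ref{thm-Lipschitz}]
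Write $\epsilon_m=\epsilon_m(0)$. Fix $m_*>m_0$ such that $\epsilon_m\le1/2$ for $m\ge m_*$, and fix $T_*\ge0$ such that $Me^{-\tau T_*}\le\tau(b+\delta)$. Since $\delta\le\rho_{m_0}$, we have $\epsilon_m(T_*)\le1/2$ for all $m\ge m_0$.

\smallskip
{\it Step 1. To any sequence $Z_m\in\E_m$, $m\ge m_0$, we attach solutions $v_m$, $m\ge m_0-1$, such that $v_m$ depends only on $Z_{m_0},\dots,Z_m$ and
\begin{equation}\label{eq-increment}
v_m-v_{m-1}=Z_me^{-\rho_mt}+O(e^{-(\rho_m+\delta)t}).
\end{equation}}
By Lemma \ref{lem-Green}(i) and the choice of $T_*$, the map $v\mapsto\K_{m_0}F(v)$ is a contraction of $C_{\delta,T_*}$. Let $v_{m_0-1}$ be its fixed point.

Suppose that $v_{m-1}$ is a solution on $[T,\infty)$, where $T=T_*$ if $m<m_*$ and $T=0$ if $m\ge m_*$. The map
\[
w\longmapsto Z_me^{-\rho_mt}+\K_{m+1}\big[F(v_{m-1}+w)-F(v_{m-1})\big]
\]
is a contraction of $C_{\rho_m,T}$ with constant $\epsilon_m(T)\le1/2$. Let $w_m$ be its fixed point, and set $v_m=v_{m-1}+w_m$. This is a solution, and \eqref{eq-increment} follows from Lemma \ref{lem-Green}(i) with $\rho=\rho_m+\delta$. For $m\ge m_*$, we also get
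\begin{equation}\label{eq-wm}
|w_m|_{\rho_m,0}\le2\|Z_m\|,\qquad|w_m-Z_me^{-\rho_mt}|_{\rho_m,0}\le2\epsilon_m\|Z_m\| .
\end{equation}

Before the step $m=m_*$, we have to pass from $[T_*,\infty)$ to $[0,\infty)$. Let $\chi(t)$ be a smooth function equal to $0$ for $t\le T_*+1$ and to $1$ for $t\ge T_*+2$, and set $\bar v=\chi v_{m_*-1}$. Then $F(\bar v)-L\bar v$ is bounded and vanishes for $t\ge T_*+2$. Hence
\[
w\longmapsto\K_{m_*}\big[F(\bar v+w)-L\bar v\big]
\]
is a contraction of $C_{\rho_{m_*},0}$. If $w$ is its fixed point, then $\bar v+w$ is a solution on $[0,\infty)$, and we use it in place of $v_{m_*-1}$. The change is $O(e^{-\rho_{m_*}t})$, so \eqref{eq-increment} is preserved.

\smallskip
{\it Step 2. We define $v_H$ and prove $(1)$ and $(2)$.}
Let $R=e^{-T_0}$ and $H=\sum|x|^mZ_m\in\mathscr H_R$. For $T>T_0$ and $k\ge m\ge m_*$, \eqref{eq-wm} gives
\[
|w_k|_{\rho_m,T}\le2e^{(\rho_m-\rho_k)T}\|Z_k\| .
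\]
Since $\rho_k/k\to1$, the series $\sum_{k\ge m}w_k$ converges in $C_{\rho_m,T}$. Therefore $v_H=\lim v_m$ exists for $t>T_0$ and belongs to $\mathscr S_R$. The convergence is locally uniform by \eqref{eq-difference} and interior estimates. If $Z_k=0$ and $k\ge m_*$, then $w_k=0$. So $v_{H_m}=v_m$ for $m\ge m_*$, and (2) follows.

By \eqref{eq-increment} and the convergence above, we have, for every $m\ge m_0$,
\begin{equation}\label{eq-vH}
v_H-v_{m-1}=Z_me^{-\rho_mt}+O(e^{-(\rho_m+\delta)t}).
\end{equation}
If $H$ and $\widetilde H$ agree below degree $m$, they have the same $v_{m-1}$. This proves (1), and hence injectivity. The construction does not involve $R$, so it commutes with restriction.

\smallskip
{\it Step 3. We prove surjectivity.}
Let $v\in\mathscr S_R$. We choose the $Z_m$ inductively so that $v-v_{m-1}=O(e^{-\rho_mt})$ for all $m\ge m_0$. For $m=m_0$, this holds by Lemma \ref{lem-difference}(i). If it holds for $m$, let $Z_m$ be the spherical harmonic that Lemma \ref{lem-difference}(ii) attaches to $v-v_{m-1}$. By \eqref{eq-increment}, we get $v-v_m=O(e^{-(\rho_m+\delta)t})$, and the same lemma improves this to $O(e^{-\rho_{m+1}t})$.

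Fix $T>T_0$. For $m\ge m_*$, set
\[
y_m=(v-v_{m-1})(T),\qquad z_m=Z_me^{-\rho_mT}.
\]
Lemma \ref{lem-difference}(iii) gives $\|z_m-\Pi_my_m\|\le2\epsilon_m\|y_m\|$, and hence $\|z_m\|\le2\|y_m\|$. By \eqref{eq-wm}, we have $\|w_m(T)-z_m\|\le2\epsilon_m\|z_m\|$. Now write
\[
y_{m+1}=(y_m-\Pi_my_m)+(\Pi_my_m-z_m)+(z_m-w_m(T)).
\]
The first term has norm at most $\|y_m\|$, so
\[
\|y_{m+1}\|\le(1+6\epsilon_m)\|y_m\| .
\]
Since $\epsilon_m\to0$, we obtain $\limsup\|y_m\|^{1/m}\le1$, and then $\limsup\|Z_m\|^{1/m}\le e^T$. This holds for every $T>T_0$. Thus $H=\sum|x|^mZ_m$ belongs to $\mathscr H_R$. By \eqref{eq-vH}, we have $v-v_H=O(e^{-\rho_mt})$ for every $m$. Lemma \ref{lem-difference}(iv) gives $v=v_H$ on $[T,\infty)$ for every $T>T_0$.
\end{proof}

\begin{corollary}\label{cor-germs}
In each of the following cases, there is a bijection with property $(1)$ of Theorem \ref{thm-Lipschitz} from the germs of harmonic functions that vanish to order at least $m_0$ onto the germs of solutions that are $O(|x|^\gamma)$ for some $\gamma>0$.
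\begin{itemize}
\item[(i)] The equation is \eqref{eq-Hardy}, and \eqref{eq-Lipschitz} is assumed only for small $x$, $s$, and $s'$.
\item[(ii)] The equation is $\Delta v=|x|^{-2}f(v)$, where $f$ is $C^{1,1}$ near $0$, $f(0)=0$, and $c=f'(0)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), we truncate $f$, which does not change the germs in question. For (ii), write $f(s)=cs+f_1(s)$, so that $|f_1'(s)|\le C|s|$. Take $\tau=\rho_{m_0}/2$ and a small $\eta>0$. Let $\pi_x(s)$ be the point of $[-\eta|x|^\tau,\eta|x|^\tau]$ nearest to $s$. Then $|x|^{-\tau}f_1(\pi_x(s))$ satisfies \eqref{eq-Lipschitz}, and Theorem \ref{thm-Lipschitz} applies to the corresponding equation \eqref{eq-Hardy}.

A solution of either equation that is $O(|x|^\gamma)$ satisfies \eqref{eq-difference} near the origin, with some positive constants in place of $M$ and $\tau$. By Lemma \ref{lem-difference}(i), it is $O(|x|^{\rho_{m_0}})$, so $\pi_x(v)=v$ near $0$. Hence the two equations have the same germs.
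\end{proof}

Case (i) covers the Gauss curvature equation $\Delta u+K(x)e^u=0$ at a conical point, with $K$ merely bounded and measurable. Case (ii) covers $\Delta u+e^u=0$ in dimensions $n\ge3$, near the singular solution $\ln(2n-4)-2\ln|x|$. The difference from this solution satisfies $\Delta v=(4-2n)|x|^{-2}(e^v-1)$, so $m_0=2$. Here $\rho_2(\rho_2+n-2)=4$ and $\rho_4(\rho_4+n-2)=2n+12$. Hence $\rho_4>2\rho_2$, and the decay orders are not subadditive.

\section{Divergence of the Expansions}\label{sec-Divergence}

Here we show that the original data \eqref{eq-data} cannot be used in Theorem \ref{thm-Lipschitz}, even for smooth $f$. The idea is to express them through the negative moments of $f$.

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
We have $c=0$ and $\rho_m=m$, and $0$ is a solution. By Lemma \ref{lem-difference} and a rotation, there are $N\ge1$ and $A>0$ such that
\begin{equation}\label{eq-leading}
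v=\Re(Az^N)+O(|z|^{N+\delta}).
\end{equation}
Every $N$ occurs, by Theorem \ref{thm-Lipschitz}(1). Below, $r_0$ is small and fixed, and the constants $C$ do not depend on $m$ or $k$.

\smallskip
{\it Step 1. We derive a formula for the data.}
For $m\ge1$, the Fourier coefficient $y_m(r)=\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})e^{-im\theta}d\theta$ satisfies
\[
\big(r^{1-2m}(r^my_m)'\big)'=\frac{r^{\tau-1-m}}{2\pi}\int_0^{2\pi}f(v)e^{-im\theta}\,d\theta .
\]
Since $f(v)$ vanishes to infinite order at $0$, the right side is integrable. So $r^{1-2m}(r^my_m)'$ has a limit $2m\xi_m$ as $r\to0$, and then $r^{-m}y_m\to\xi_m$. Thus $X_m=2\Re(\xi_me^{im\theta})$ exists, and by \eqref{eq-leading} the first nonzero term is $X_N$. Integration over $(0,r_0)$ gives
\begin{equation}\label{eq-moment}
4\pi m\,\xi_m=-\int_{B_{r_0}}|z|^{\tau-2}z^{-m}f(v)\,dx+O(mr_0^{-m}).
\end{equation}

\smallskip
{\it Step 2. We estimate the integral.}
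Take $m=Nk$ with $k$ large, and set
\[
p=k-\frac\tau N,\qquad\Lambda(p)=\int_0^\infty f(s)s^{-p-1}\,ds .
\]
The substitutions $\phi=N\theta$ and $s=Ar^N\cos\phi$ give
\[
\int_\C|z|^{\tau-2}z^{-m}f\big(\Re(Az^N)\big)\,dx=\frac{A^p}N\Lambda(p)J_k,
\]
where, by Cauchy's beta integral,
\[
J_k=\int_{-\pi/2}^{\pi/2}\cos^p\phi\;e^{-ik\phi}\,d\phi
=\frac{\pi\,\Gamma(k+1-\tau/N)}{2^p\,\Gamma(k+1-\tau/(2N))\,\Gamma(1-\tau/(2N))}.
\]
If $\tau/(2N)$ is not an integer, then $|J_k|\ge3^{-k}$ for large $k$. Since $f$ is bounded, the region $|z|>r_0$ contributes $O(r_0^{-m})$.

Set $\eta=\delta/(2N)$. For small $s>0$, we have $0\le f'(s)\le s^{-1-\eta}f(s)$, and the last function is increasing. By \eqref{eq-leading}, it follows that
\[
\big|f(v)-f\big(\Re(Az^N)\big)\big|\le Cr^{N\eta}f(2Ar^N)\quad\text{for }r=|z|\le r_0 .
\]
This difference contributes at most $C(2A)^{p-\eta}\Lambda(p-\eta)$ to \eqref{eq-moment}. Altogether, for some $C>1$,
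\begin{equation}\label{eq-lower}
|\xi_{Nk}|\ge C^{-k}\Lambda(p)-C^k\Lambda(p-\eta)-C^k .
\end{equation}

\smallskip
{\it Step 3. We compare the moments.}
For large $p$, the substitution $s=e^{-y}$ gives
\[
\Lambda(p)\ge\int_{p^2/4}^{p^2/4+1}e^{py-y^{3/2}}\,dy\ge e^{p^3/10}.
\]
By the H\"older inequality, $\ln\Lambda$ is convex. Hence, for large $p$,
\[
\ln\Lambda(p)-\ln\Lambda(p-\eta)\ge\eta\,\frac{\ln\Lambda(p-\eta)-\ln\Lambda(1)}{p-\eta-1}\ge\frac{\eta p^2}{20}.
\]
So the first term in \eqref{eq-lower} dominates, and $|\xi_{Nk}|\ge e^{k^3/20}$ for large $k$.
\end{proof}

\section{Convergence of the Expansions}\label{sec-Convergence}

This section treats analytic nonlinearities and is independent of the previous three. Set $d_m=\dim\E_m$. An orthonormal basis $\{Y_\alpha\}$ of $\E_m$ satisfies $\sum Y_\alpha^2\equiv d_m$, and hence $|Y|\le\sqrt{d_m}\|Y\|$ for $Y\in\E_m$. If $Y\in\E_i$ and $Z\in\E_j$, then $\Pi_m(YZ)=0$ unless $i+j-m$ is even and nonnegative. The next inequality expresses the submultiplicativity of the norm of the Fourier algebra \cite{Eymard}. We include a proof.

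\begin{lemma}\label{lem-product}
If $Y\in\E_i$ and $Z\in\E_j$, then
\[
\sum_m\sqrt{d_m}\,\|\Pi_m(YZ)\|\le\sqrt{d_id_j}\,\|Y\|\,\|Z\| .
\]
\end{lemma}

\begin{proof}
Define $A_m\colon\E_i\otimes\E_j\to\E_m$ by $A_m(Y\otimes Z)=\Pi_m(YZ)$. These maps commute with $O(n)$, and the $\E_m$ are irreducible and pairwise inequivalent. By Schur's lemma, $A_mA_l^*=0$ for $m\ne l$, and $A_mA_m^*=\alpha_m^2I$ with $\alpha_m\ge0$. So $A_m=\alpha_mU_m$, where the $U_m$ are partial isometries with mutually orthogonal initial spaces. In particular, $\sum\|U_m(Y\otimes Z)\|^2\le\|Y\|^2\|Z\|^2$. Computing Hilbert--Schmidt norms in orthonormal bases of $\E_i$ and $\E_j$, we get
\[
\sum_m\alpha_m^2d_m=\sum_{\alpha,\alpha'}\|Y_\alpha Z_{\alpha'}\|^2=d_id_j .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Every real formal power series in $(x,\sigma)\in\R^n\times\R$ can be written uniquely as
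\[
V=\sum_{k,j,m\ge0}\sigma^k|x|^{2j+m}Y_{kjm}(\theta),\qquad Y_{kjm}\in\E_m .
\]
Let $\mathscr A$ be the space of those with
\[
\|V\|_*=\sum_{k,j,m}\sqrt{d_m}\,\|Y_{kjm}\|<\infty .
\]
By Lemma \ref{lem-product}, $\mathscr A$ is a Banach algebra, and $\|1\|_*=\|x_i\|_*=1$. Each $V\in\mathscr A$ converges uniformly for $|x|,|\sigma|\le1$, with $|V|\le\|V\|_*$. It is also real analytic near $0$. Indeed, by polarization, a homogeneous polynomial of degree $d$ that is bounded by $1$ on the real unit ball is bounded by $e^d(|x|+|y|)^d$ at $x+iy$.

Write $[V](x)=V(x,|x|^\tau)$. Then
\begin{equation}\label{eq-read}
\lim_{r\to0}r^{-m}\Pi_m\big([V](r\,\cdot)\big)=Y_{00m}.
\end{equation}
With $\mu=(k+1)\tau+2j+m$, define operators $S$ and $E$ on $\mathscr A$ by
\[
S\big(\sigma^k|x|^{2j+m}Y\big)=\frac{\sigma^{k+1}|x|^{2j+m}Y}{(\mu-m)(\mu+m+n-2)},\qquad
E\big(\sigma^k|x|^{2j+m}Y\big)=|x|^mY .
\]
Since $\mu-m\ge\tau$, their norms are at most $\tau^{-2}$ and $1$. Term by term, and hence in the sense of distributions,
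\[
\Delta[SV]=|x|^{\tau-2}[V]\quad\text{in }B_1\setminus\{0\}.
\]
Moreover, $EV$ is the harmonic function in $B_1$ with the same boundary values as $[V]$.

\begin{proof}[Proof of Theorem \ref{thm-analytic}]
Choose $\epsilon\in(0,1)$ such that the Taylor series of $f$ converges absolutely on the polydisc of radius $2\epsilon$. Let $\mathscr B=\{V\in\mathscr A:\|V\|_*\le\epsilon\}$. For $R\le\epsilon$, the map
\[
\mathcal N(V)=R^\tau f(Rx,V)
\]
is defined on $\mathscr B$. Its norm and its Lipschitz constant are at most $MR^\tau$, where $M$ does not depend on $R$. We may also assume that $|\partial_sf|\le M$ for $|x|,|s|\le\epsilon$. We always take $R$ so small that $MR^\tau\tau^{-2}\le\epsilon/4$. A function $v$ solves \eqref{eq-general} if and only if $v_R(x)=v(Rx)$ solves
\begin{equation}\label{eq-scaled}
\Delta v_R=R^\tau|x|^{\tau-2}f(Rx,v_R).
\end{equation}

\smallskip
{\it Step 1. Every harmonic germ is attained.}
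Let $H$ be harmonic near $0$ with $H(0)=0$, and set $H_R(x)=H(Rx)$. For small $R$, we have $\|H_R\|_*\le\epsilon/2$. So the equation
\begin{equation}\label{eq-fixed}
V=H_R+S\mathcal N(V)
\end{equation}
has a unique solution $V\in\mathscr B$, by contraction. Then $[V]$ solves \eqref{eq-scaled} and $V(\cdot,0)=H_R$. By \eqref{eq-read}, the solution $v(x)=[V](x/R)$ has data $H$, and it tends to $0$.

\smallskip
{\it Step 2. Every solution arises in this way.}
Let $v$ be a solution that tends to $0$. By \eqref{eq-scaled} and interior estimates, $v_R\to0$ in $C^\infty(\Sph^{n-1})$ as $R\to0$. Let $\Phi_R$ be the harmonic extension of $v_R|_{\Sph^{n-1}}$ to $B_1$. Since $d_m$ grows polynomially, $\|\Phi_R\|_*\to0$. For small $R$, we therefore have $\|\Phi_R\|_*\le\epsilon/2$ and $|v_R|\le\epsilon$ in $B_1\setminus\{0\}$. By contraction, the equation
\[
V=\Phi_R+(I-E)S\mathcal N(V)
\]
has a solution $V\in\mathscr B$. Then $[V]$ solves \eqref{eq-scaled} and agrees with $v_R$ on $\partial B_1$.

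Set $w=v_R-[V]$ and $W=\sup|w|$. Then $|\Delta w|\le MR^\tau W|x|^{\tau-2}$. The functions
\[
MR^\tau W\,\frac{1-|x|^\tau}{\tau(\tau+n-2)}\pm w
\]
are bounded and superharmonic in $B_1\setminus\{0\}$, and they vanish on $\partial B_1$. Since a point has zero capacity, they are nonnegative. Hence $W\le MR^\tau\tau^{-2}W\le W/4$, and so $v_R=[V]$.

Now $V$ solves \eqref{eq-fixed}, with the harmonic function $\Phi_R-ES\mathcal N(V)$ in place of $H_R$. This function equals $V(\cdot,0)$ and vanishes at $0$. By \eqref{eq-read}, it is $H(Rx)$, where $H$ is the data of $v$. In particular, the data converge, and $v$ has the asserted form.

\smallskip
{\it Step 3. The data determine the germ.}
Let two solutions have the same data $H$. Apply Step 2 to both with the same small $R$. The two resulting elements of $\mathscr B$ solve the same equation \eqref{eq-fixed}, so they coincide.
\end{proof}

\section{Maximal Discs}\label{sec-Discs}

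We return to the Liouville equation, for which $\tau=2\beta$. Set
\[
g(z)=\sqrt{e^a/8}\int_0^1s^{\beta-1}e^{h(sz)/2}\,ds,
\]
so that $G=z^\beta g$. If $h$ is holomorphic in $B_R$, then so is $g$. In this case, all branches of $G$ are represented by
\[
\mathcal G(\zeta)=e^{\beta\zeta}g(e^\zeta)\quad\text{on }\Omega_R=\{\Re\zeta<\ln R\}.
\]
We have $\mathcal G(\zeta+2\pi i)=e^{2\pi i\beta}\mathcal G(\zeta)$, and $\mathcal G\to0$ uniformly as $\Re\zeta\to-\infty$.

\begin{lemma}\label{lem-antipodal}
Let $h$ be holomorphic in $B_R$, and consider the following conditions:
\begin{itemize}
\item[(a)] $\mathcal G(\zeta_1)\overline{\mathcal G(\zeta_2)}\ne-1$ for all $\zeta_1,\zeta_2\in\Omega_R$;
\item[(b)] the same holds whenever $\Re\zeta_1=\Re\zeta_2$;
\item[(c)] $|\mathcal G|<1$ in $\Omega_R$.
\end{itemize}
Then $\mathrm{(a)}$ and $\mathrm{(b)}$ are equivalent. They are equivalent to $\mathrm{(c)}$ unless $\beta$ is a rational number with odd denominator.
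\end{lemma}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b).

Suppose that $\beta$ is irrational or has an even denominator. Then $-1$ lies in the closure of $\{e^{2\pi ik\beta}:k\in\Z\}$. If (c) fails, then $|\mathcal G(w_0+i\theta)|=1$ for some real $w_0<\ln R$ and $\theta$. The function $\phi(w)=\mathcal G(w+i\theta)\overline{\mathcal G(\bar w+i\theta)}$ is holomorphic and nonconstant in $\Omega_R$, with $\phi(w_0)=1$. Its image contains a neighborhood of $1$, so $e^{2\pi ik\beta}\phi(w)=-1$ for some $k$ and $w$. The points $\zeta_1=w+i\theta+2\pi ik$ and $\zeta_2=\bar w+i\theta$ violate (b).

It remains to show that (b) implies (a) for rational $\beta$. In this case, $\mathcal G$ is periodic in $\Im\zeta$. Suppose that (a) fails. On each smaller half-plane, $\mathcal G$ is bounded and tends to $0$ as $\Re\zeta\to-\infty$, so the violating pairs there form a compact set modulo periods. Hence some violating pair minimizes $\max\{\Re\zeta_1,\Re\zeta_2\}$. If, say, $\Re\zeta_1<\Re\zeta_2$, we move $\zeta_2$ slightly to the left. By the open mapping theorem, a small change of $\zeta_1$ restores the relation, contrary to minimality. So $\Re\zeta_1=\Re\zeta_2$, and (b) fails.
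\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Liouville}]
We take the three assertions in order, and split the last into necessity and sufficiency.

\smallskip
{\it Step 1. We prove $(1)$.}
Since $8|G'|^2=e^{a+H}|z|^{\nu_0}$, the function \eqref{eq-formula} equals
\begin{equation}\label{eq-developing}
u=\ln\frac{8|G'|^2}{(1+|G|^2)^2}.
\end{equation}
It solves the Liouville equation because $\Delta\ln(1+|G|^2)=4|G'|^2(1+|G|^2)^{-2}$. Moreover,
\[
v=u-\nu_0\ln|z|-a=H-2\ln\big(1+|z|^\tau|g|^2\big).
\]
Near $0$, the last term is a convergent series in the monomials $|z|^{k\tau}z^j\bar z^l$ with $k\ge1$. Only those with $|j-l|=m$ contribute to its projection onto $\E_m$, which is therefore $O(|z|^{m+\tau})$. So $v$ has data $H$. Now (1) follows from Theorem \ref{thm-analytic} with $f=-e^{a+s}$.

\smallskip
{\it Step 2. We prove $(2)$.}
For any solution, $Q=u_{zz}-\frac12u_z^2$ is holomorphic, since $u_{z\bar z}=-e^u/4$. By \eqref{eq-developing}, near $0$ it is the Schwarzian derivative of $G$. From $G''/G'=(\beta-1)/z+h'/2$, we get
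\[
Q=\frac{1-\beta^2}{2z^2}+\frac{q}{2z},\qquad q=zh''-(\beta-1)h'-\frac14z(h')^2 .
\]
For $m\ne\beta$, the coefficient of $z^{m-1}$ in $q$ is $m(m-\beta)\hat h_m$. So $q$ and $\hat h$ have the same radius of convergence.

If $u$ extends to $B_R\setminus\{0\}$, then $q$ is holomorphic in $B_R$. Conversely, let $q$ be holomorphic in $B_R$. The function $G$ is a quotient of two independent solutions of $y''+\frac12Qy=0$. It therefore continues to a locally univalent meromorphic function on the universal cover of $B_R\setminus\{0\}$, whose monodromy is still multiplication by $e^{2\pi i\beta}$. The right side of \eqref{eq-developing} is then single-valued, and it is smooth also at the poles of $G$, which are simple. This extends $u$. The extension is unique because solutions are real analytic.

It remains to show that every convergent $\hat h$ comes from exactly one convergent $h$. The relations \eqref{eq-hat} determine the $h_m$ recursively, and
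\[
m|h_m|\le m|\hat h_m|+C\sum_{j+k=m}j|h_j|\,k|h_k|,\qquad C=\sup_{m\ne\beta}\frac1{4|m-\beta|}.
\]
By induction, $m|h_m|$ is at most the $m$-th Taylor coefficient of the solution of $P=\sum m|\hat h_m|z^m+CP^2$ with $P(0)=0$. This solution is holomorphic near $0$, so $h$ converges.

\smallskip
{\it Step 3. The condition in $(3)$ is necessary.}
For a holomorphic function $\phi$, write $\phi^*(z)=\overline{\phi(\bar z)}$. For $\theta\in\R$ and small complex $\xi$ and $\sigma$, set
\begin{align*}
D(\xi,\sigma,\theta)&=1+\sigma\,g(\xi e^{i\theta})\,g^*(\xi e^{-i\theta}),\\
\Psi(\xi,\sigma,\theta)&=\tfrac12h(\xi e^{i\theta})+\tfrac12h^*(\xi e^{-i\theta})-2\ln D(\xi,\sigma,\theta)=\sum_{d,k}\Psi_{dk}(\theta)\xi^d\sigma^k .
\end{align*}
Then $v(re^{i\theta})=\Psi(r,r^\tau,\theta)$ for small $r$. By the uniqueness of asymptotic expansions, $P_\ell=\sum_{d+k\tau=\mu_\ell}\Psi_{dk}$. Also,
\begin{equation}\label{eq-D}
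D(e^w,e^{\tau w},\theta)=1+\mathcal G(w+i\theta)\,\overline{\mathcal G(\bar w+i\theta)} .
\end{equation}

Suppose that \eqref{eq-series} converges locally uniformly in $B_R\setminus\{0\}$. Its terms are then uniformly bounded on each circle. The number of $\mu_\ell\le N$ is $O(N^2)$, so
\begin{equation}\label{eq-normal}
\sum_\ell r^{\mu_\ell}\sup|P_\ell|<\infty\quad\text{for every }r<R.
\end{equation}
Since $X_m=\Pi_mP_\ell$ for $\mu_\ell=m$, the series $h$ converges in $B_R$. For fixed $\theta$, the function $\Phi(w)=\sum P_\ell(\theta)e^{\mu_\ell w}$ is holomorphic in $\Omega_R$. The identity
\[
D(e^w,e^{\tau w},\theta)^2\,e^{\Phi(w)}=\exp\big(\tfrac12h(e^{w+i\theta})+\tfrac12h^*(e^{w-i\theta})\big)
\]
holds when $\Re w$ is very negative, and hence throughout $\Omega_R$. So \eqref{eq-D} never vanishes. Every pair of points with equal real parts has the form $w+i\theta$, $\bar w+i\theta$. Thus condition (b) of Lemma \ref{lem-antipodal} holds, and so does (a).

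\smallskip
{\it Step 4. The condition in $(3)$ is sufficient.}
Let $h$ converge in $B_R$, and assume (a). If $\beta$ is irrational, then (c) holds. For $r<R$, $|\xi|\le r$, and $|\sigma|\le r^\tau$, the maximum principle gives
\[
|D-1|\le r^\tau\max_{|z|=r}|g|^2=\max_{|z|=r}|G|^2<1 .
\]
So $\Psi$ is holomorphic and bounded on this bidisc, uniformly in $\theta$. The Cauchy estimates give $|\Psi_{dk}|\le C_rr^{-d-k\tau}$ for every $r<R$, and \eqref{eq-normal} follows.

If $\beta$ is rational, write $\tau=p/l$ with positive integers $p$ and $l$. By (a) and \eqref{eq-D}, the function $D(\omega^l,\omega^p,\theta)$ has no zeros in the disc $|\omega|^l<R$. Hence $\Psi(\omega^l,\omega^p,\theta)$ continues holomorphically to this disc, and it is jointly continuous in $(\omega,\theta)$. Its Taylor series is $\sum P_\ell(\theta)\omega^{l\mu_\ell}$, so the Cauchy estimates again give \eqref{eq-normal}.

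In both cases, the sum of \eqref{eq-series} is $\Psi(r,r^\tau,\theta)=u-\nu_0\ln r-a$. The last assertion of (3) is part of Lemma \ref{lem-antipodal}.
\end{proof}

We close with an explicit consequence. If $H$ is harmonic in $B_R$, then $|G|^2\le e^{a+\sup H}|z|^\tau/(2\tau^2)$ there. By Theorem \ref{thm-Liouville}(3), the expansion converges in $B_R\setminus\{0\}$ whenever
\[
R^{\nu_0+2}\exp\Big(a+\sup_{B_R}H\Big)\le2(\nu_0+2)^2 .
\]
The constant is the best possible for every $\nu_0$ and $a$, since $H=0$ gives $v=-2\ln\big(1+e^a|z|^\tau/(2\tau^2)\big)$.

\end{document}
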